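\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{A short proof of automaticity for diagonals\\ modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the diagonal of a rational power series $R/Q$ is $p$-automatic modulo $p^\alpha$. It consists of expanding $(Q(x^q)-Q(x)^q)^\alpha$, where $q$ is a power of $p$. This describes the whole $p$-kernel at once, with no lifting-the-exponent lemma, no invariant set of numerators, and no induction. It also gives an algorithm and a singly exponential bound on the number of states. By a second short argument, we prove the theorem of Denef and Lipshitz that every algebraic power series over $\Z_p$, in any number of variables, is $p$-automatic modulo $p^\alpha$. Both proofs are self-contained.
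\end{abstract}

\section{Introduction}

\subsection{Overview}

The \emph{diagonal} of a power series $f=\sum a_{n_1,\dots,n_k}x_1^{n_1}\cdots x_k^{n_k}$ is the series $\D(f)=\sum_{n\ge0}a_{n,\dots,n}t^n$. The Catalan, Motzkin, and Ap\'ery numbers all come from diagonals of rational functions. Rowland and Yassawi~\cite{RY15} reduced the study of such a sequence modulo a prime power to a finite computation. Their main theorem, which builds on work of Denef and Lipshitz~\cite[Remark~6.6]{DL}, is the following. Throughout, $p$ is a prime, $\alpha\ge1$ is an integer, and $\Z_p$ is the ring of $p$-adic integers.

\begin{theorem}[{\cite[Theorem~2.1]{RY15}}]\label{main}
Let $R,Q\in\Z_p[x_1,\dots,x_k]$ with $Q(0,\dots,0)\not\equiv0 \pmod p$. Modulo $p^\alpha$, the coefficients of $\D(R/Q)$ form a $p$-automatic sequence.
\end{theorem}

The proof in~\cite{RY15} has three steps. First, a lifting-the-exponent lemma gives $Q(x)^{p^\alpha}\equiv Q(x^p)^{p^{\alpha-1}} \pmod{p^\alpha}$. Next, this congruence turns the reading of one digit into a map on the numerators of fractions $S/Q^{p^{\alpha-1}}$. Finally, the fixed point of a recursion on degrees gives a finite set of numerators that is invariant under these maps. The resulting bound on the number of states is doubly exponential in $\alpha$. Rowland and Zeilberger~\cite{RZ} used the same congruence for constant-term sequences.

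Later proofs obtain better bounds by adding structure. Beukers~\cite{Beukers} writes $Q(x)^p=Q(x^p)-pG(x)$ and uses a $p$-adic binomial series to find an invariant module of fractions $S/Q^\rho$, where $\rho-\lceil\rho/p\rceil\ge\alpha-1$. Rowland and Yassawi~\cite{RY26} develop a numeration system in base $p/Q$ for the states, from which one can see that the denominator $Q^\alpha$ suffices. Shvets~\cite{Shvets} uses a $p$-adic expansion of $1/Q$, built from polynomials of Vlasenko, to obtain a bound whose exponent is linear in $\alpha$.

Our proof replaces all three steps by one observation. For every power $q$ of $p$, the polynomial $Q(x^q)-Q(x)^q$ is divisible by $p$, so its $\alpha$th power vanishes modulo $p^\alpha$. Hence
\[
	Q(x)\ \text{divides}\ Q(x^q)^\alpha\ \text{modulo}\ p^\alpha .
\]
The exponent $\alpha$ does not depend on $q$, so any number of digits can be read at once and nothing has to be iterated. The closest earlier argument is that of Beukers, which also expands in powers of $Q(x^p)-Q(x)^p$ but proceeds one digit at a time. For $\alpha=1$ the observation is the classical use of the Frobenius map, as in the work of Furstenberg~\cite{Fur} and Christol~\cite{Chr79}.

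The second general result treated in~\cite{RY15}, as Theorems~1.2 and~4.6, concerns algebraic series. It is due to Christol~\cite{Chr74,Chr86} for $k=1$ and to Denef and Lipshitz in general.

\begin{theorem}[{\cite[Theorem~3.1(i)]{DL}}]\label{algebraic}
Let $f\in\Z_p[[x_1,\dots,x_k]]$ be algebraic over $\Q_p(x_1,\dots,x_k)$. Modulo $p^\alpha$, the coefficients of $f$ form a $p$-automatic $k$-dimensional sequence.
\end{theorem}

One proof of Denef and Lipshitz relies on their theorem that $f$ is a diagonal of a rational function in more variables. The other, made explicit in~\cite[Section~4]{RY15}, removes the base-$p$ digits of the coefficients one after another. A series of digits need not be algebraic in characteristic $0$, so most of that proof is a second induction, using Hensel's lemma, that approximates it by an algebraic series. We keep their idea of subtracting an approximation and dividing by $p$, which Dumitru and Prunescu~\cite[Section~5.2]{DP} also use for recurrences. However, we subtract an element of the $p$-kernel instead of a series of digits. The quotient is then algebraic, and the second induction disappears.

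The theorems in this paper are known, and the contribution lies in these two arguments. We are not aware of an earlier appearance of either.

In Section~\ref{rational section} we prove Theorem~\ref{main}, describe the resulting algorithm, and bound the number of states. In Section~\ref{algebraic section}, which is independent of Section~\ref{rational section}, we prove Theorem~\ref{algebraic}. Section~\ref{partial section} extends both results to partial diagonals.

\subsection{Automata and Cartier operators}

Write $x=(x_1,\dots,x_k)$, and $x^n=x_1^{n_1}\cdots x_k^{n_k}$ for $n\in\Z_{\ge0}^k$. The letter $q$ always denotes a power $p^e$ with $e\ge0$, and $u(x^q)$ means $u(x_1^q,\dots,x_k^q)$. The \emph{degree} of a polynomial is the largest of its degrees in the individual variables. Congruences between series are coefficientwise. We use the Frobenius congruence
\begin{equation}\label{Frobenius}
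	u(x^q)\equiv u(x)^q \pmod p \qquad\text{for } u\in\Z_p[[x]].
\end{equation}

\begin{definition}
An \emph{automaton} consists of a finite set of states, an initial state, an output value for each state, and a transition from each state for each digit vector $d\in\{0,\dots,p-1\}^k$. A sequence $(a_n)_{n\in\Z_{\ge0}^k}$ is \emph{$p$-automatic} if some automaton outputs $a_n$ after reading the base-$p$ digits of $n_1,\dots,n_k$ in parallel, least significant first, padded with zeros to a common length.
\end{definition}

\begin{definition}
For $r\in\{0,\dots,q-1\}^k$, the \emph{Cartier operator} $\Lambda_{q,r}$ is the linear map
\[
	\Lambda_{q,r}\Big(\sum_n a_nx^n\Big)=\sum_n a_{qn+r}\,x^n .
\]
The \emph{$p$-kernel} $\ker_p(f)$ is the set of series $\Lambda_{q,r}(f)$, over all $q$ and $r$.
\end{definition}

For series $u,g$ and a polynomial $S$, comparing exponents gives
\begin{equation}\label{rules}
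	\Lambda_{q,r}\big(u(x^q)\,g\big)=u\,\Lambda_{q,r}(g)
	\qquad\text{and}\qquad
	\deg\Lambda_{q,r}(S)\le\frac{\deg S}{q}.
\end{equation}
Also $\Lambda_{p,d}\circ\Lambda_{q,r}=\Lambda_{pq,\,r+qd}$, so $\ker_p(f)$ is the smallest set that contains $f$ and is closed under all $\Lambda_{p,d}$. We need only the easy direction of Eilenberg's criterion~\cite[Proposition~V.3.3]{Eil}.

\begin{lemma}\label{Eilenberg}
Let $f=\sum a_nx^n\in\Z_p[[x]]$. If $\ker_p(f)\bmod p^\alpha$ is finite, then it is the state set of automata computing the coefficients of $f$ and of $\D(f)$ modulo $p^\alpha$.
\end{lemma}

\begin{proof}
Start at $f$, let $d$ act by $\Lambda_{p,d}$, and output the constant term. After reading $e$ digit vectors that represent $r$, the automaton is in state $\Lambda_{p^e,r}(f)$, whose constant term is $a_r$. For $\D(f)$, keep only the transitions for which $d_1=\dots=d_k$.
\end{proof}

\section{Automata for rational power series}\label{rational section}

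By Lemma~\ref{Eilenberg}, the following statement implies Theorem~\ref{main}.

\begin{theorem}\label{kernel}
Let $R,Q\in\Z_p[x]$ have degree at most $L$, with $Q(0)\not\equiv0\pmod p$. Every element of $\ker_p(R/Q)$ is congruent modulo $p^\alpha$ to $S/Q^\alpha$ for some polynomial $S$ of degree at most $\alpha L$. In particular, $\ker_p(R/Q)\bmod p^\alpha$ has at most $p^{\alpha(\alpha L+1)^k}$ elements.
\end{theorem}

\begin{proof}
Since $Q(0)$ is a unit, $Q$ is invertible in $\Z_p[[x]]$. By~\eqref{Frobenius},
\[
	\big(Q(x^q)-Q(x)^q\big)^\alpha\cdot\frac RQ\equiv0 \pmod{p^\alpha}.
\]
Expand the power. The denominator cancels in every term but the first, so
\[
	Q(x^q)^\alpha\cdot\frac RQ\equiv
	\sum_{j=1}^{\alpha}(-1)^{j-1}\binom{\alpha}{j}\,Q(x^q)^{\alpha-j}\,Q(x)^{qj-1}R(x) \pmod{p^\alpha}.
\]
The right side is a polynomial of degree at most $\alpha qL$. Apply $\Lambda_{q,r}$. By~\eqref{rules}, $Q^\alpha\,\Lambda_{q,r}(R/Q)$ is congruent to a polynomial of degree at most $\alpha L$.
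\end{proof}

This completes the proof of Theorem~\ref{main}. To compute the automaton for $\D(R/Q)$, work over $\Z/p^\alpha\Z$ and represent each state $S/Q^\alpha$ by its numerator.

\begin{enumerate}
\item The initial state is $RQ^{\alpha-1}$.
\item For each state $S$ found so far and each digit $d$, draw an edge labeled $d$ from $S$ to $Q^\alpha\,\Lambda_{p,(d,\dots,d)}(S/Q^\alpha)$. Continue until no new state appears.
\item The output of $S$ is $S(0)/Q(0)^\alpha$.
\end{enumerate}

By Theorem~\ref{kernel}, each series in step~2 is a polynomial of degree at most $\alpha L$. It can therefore be computed from the terms of $S/Q^\alpha$ whose exponents are all less than $p(\alpha L+1)$, and the procedure terminates.

\begin{example}
Let $Q=1-x_1-x_2$, so that $\D(1/Q)=\sum_n\binom{2n}{n}t^n$. Modulo $4$ the procedure gives the following automaton, with initial state $Q$.
\[
\begin{array}{c|cccc}
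	\text{state} & Q & 2 & 2Q & 0\\ \hline
	\text{digit }0 & Q & 2Q & 2Q & 0\\
	\text{digit }1 & 2 & 0 & 0 & 0\\
	\text{output} & 1 & 2 & 2 & 0
\end{array}
\]
We recover the familiar fact that, for $n\ge1$, the number $\binom{2n}{n}$ is divisible by $4$ unless $n$ is a power of $2$.
\end{example}

\begin{remark}
The bound in~\cite[Remark~2.2]{RY15} is $p^{\alpha(p^{\alpha-1}L+1)^k}$. Since $\alpha\le p^{\alpha-1}$, Theorem~\ref{kernel} implies it.

One can say slightly more. Let $h_i=\max(\deg_{x_i}R,\deg_{x_i}Q)$. The proof gives $\deg_{x_i}S\le\alpha h_i$ for each $i$. If two kernel elements $g,g'$ agree modulo $p^{j-1}$, then $Q^j(g-g')\bmod p^j$ is therefore $p^{j-1}$ times a polynomial of degree at most $jh_i$ in each $x_i$. So each class of kernel elements modulo $p^{j-1}$ splits into at most $p^{\prod_i(jh_i+1)}$ classes modulo $p^j$. The number of states is thus at most $p^N$, where
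\[
	N=\sum_{j=1}^{\alpha}\prod_{i=1}^k(jh_i+1).
\]
When reduction modulo $p$ preserves the degrees $h_i$, this is the bound of~\cite[Theorem~3]{RY26}. For large $\alpha$ the bound of Shvets~\cite[Theorem~1.2]{Shvets} is smaller, and we do not recover it.
\end{remark}

\begin{remark}
The exponent of $Q$ in Theorem~\ref{kernel} cannot be lowered. Take $k=1$, $Q=1-(1+p)x$, and $q=p^{\alpha-1}$. Then $\Lambda_{q,0}(1/Q)\equiv1/(1-x)\pmod{p^\alpha}$. If this is congruent to $S/Q^j$ for a polynomial $S$, then $Q^j\equiv(1-x)S$. Setting $x=1$ gives $(-p)^j\equiv0\pmod{p^\alpha}$, so $j\ge\alpha$.
\end{remark}

\section{Automata for algebraic power series}\label{algebraic section}

\subsection{Induction on the exponent}

Call $f\in\Z_p[[x]]$ \emph{algebraic} if $P(x,f)=0$ for some nonzero $P\in\Z_p[x,y]$, that is, if $f$ is algebraic over $\Q_p(x)$. No condition is placed on $\partial P/\partial y$. We begin with two classical lemmas, and we prove both. The first is one direction of Christol's theorem~\cite{Chr79}, with essentially the proof of Christol, Kamae, Mend\`es France, and Rauzy~\cite{CKMR} and Salon~\cite{Salon}.

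\begin{lemma}\label{Christol}
If $f\in\Z_p[[x]]$ is algebraic, then $\ker_p(f)\bmod p$ is finite.
\end{lemma}

\begin{proof}
Divide $P$ by a power of $p$ so that $P\not\equiv0\pmod p$, and work in $\F_p[[x]]$. There $f$ is algebraic over $\F_p(x)$, so $f,f^p,f^{p^2},\dots$ satisfy a nontrivial linear relation over $\F_p[x]$. If $F=f^{p^j}$ is the first power that occurs in it, the relation reads
\[
	c_0F=\sum_{i=1}^m c_iF^{p^i},\qquad c_i\in\F_p[x],\quad c_0\ne0 .
\]
Let $h=\max_i\deg c_i$. Let $W$ be the set of $g\in\F_p[[x]]$ such that $c_0g=\sum_{i=0}^m b_iF^{p^i}$ for some polynomials $b_i$ of degree at most $h$. Then $F\in W$, and $W$ is finite because $\F_p[[x]]$ is a domain. For $g\in W$,
\[
	c_0^p\,g=\sum_{i=1}^m B_iF^{p^i},
	\qquad\text{where } B_i=c_0^{p-2}(b_0c_i+c_0b_i)
\]
has degree at most $ph$. By~\eqref{Frobenius} and~\eqref{rules}, $c_0\,\Lambda_{p,d}(g)=\sum_{i=1}^m\Lambda_{p,d}(B_i)F^{p^{i-1}}$, and so $\Lambda_{p,d}(g)\in W$. Hence $W$ contains $f=\Lambda_{p^j,0}(F)$ and its whole kernel.
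\end{proof}

\begin{lemma}\label{sections}
If $f\in\Z_p[[x]]$ is algebraic, then so is every element of $\ker_p(f)$.
\end{lemma}

\begin{proof}
It suffices to treat $g=\Lambda_{p,d}(f)$. Let $K$ be obtained from $\Q_p$ by adjoining the $p$th roots of unity. Summing over all $k$-tuples $\zeta$ of such roots gives
\[
	x^d\,g(x^p)=p^{-k}\sum_{\zeta}\zeta^{-d}f(\zeta_1x_1,\dots,\zeta_kx_k).
\]
Each summand is algebraic over $K(x)$, which is a finite extension of $\Q_p(x_1^p,\dots,x_k^p)$. So $g(x^p)$ is algebraic over the latter field, which means that $g$ is algebraic over $\Q_p(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{algebraic}]
We show by induction on $\alpha$ that $\ker_p(f)\bmod p^\alpha$ is finite for every algebraic $f\in\Z_p[[x]]$. Lemma~\ref{Eilenberg} then gives the theorem. The case $\alpha=1$ is Lemma~\ref{Christol}.

Let $\alpha\ge2$. By Lemma~\ref{Christol}, we can choose $f_1=f,f_2,\dots,f_s\in\ker_p(f)$ that represent all elements of $\ker_p(f)$ modulo $p$. For each $i$ and $d$ there is then an index $j$ such that
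\begin{equation}\label{step}
	\Lambda_{p,d}(f_i)=f_j+p\,g_{i,d}\qquad\text{with } g_{i,d}\in\Z_p[[x]].
\end{equation}
By Lemma~\ref{sections}, $g_{i,d}$ is algebraic, so its kernel is finite modulo $p^{\alpha-1}$. Therefore
\[
	G=\{f_1,\dots,f_s\}\cup\bigcup_{i,d}\,p\cdot\ker_p(g_{i,d})
\]
is finite modulo $p^\alpha$, and so is the additive group $M$ that it generates. By~\eqref{step} and the closure of kernels under Cartier operators, each $\Lambda_{p,d}$ maps $G$ into $M$, and hence $M$ into itself. Since $f\in M$, we have $\ker_p(f)\subseteq M$.
\end{proof}

\begin{remark}
The proof is constructive, given $P\in\Z[x,y]$ and a way to compute coefficients of $f$ modulo powers of $p$. The $c_i$ come from linear algebra in $\F_p(x)[y]/(P)$. The proof of Lemma~\ref{Christol} attaches a tuple $(b_0,\dots,b_m)$ to $f$ and updates it under each $\Lambda_{p,d}$. Choosing one kernel element $f_i$ for each tuple reached determines suitable indices $j$ in~\eqref{step}. Resultants give polynomials for the $g_{i,d}$. Recursively, one obtains a finite list of series, including $f$, and matrices expressing their images under the $\Lambda_{p,d}$ in terms of the list, modulo $p^\alpha$. Coefficient vectors modulo $p^\alpha$ then serve as states. We make no claim about running time.
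\end{remark}

\subsection{Central trinomial coefficients modulo $4$}

The series $f=\sum_nT_nx^n$ of central trinomial coefficients satisfies $((1-x)^2-4x^2)f^2=1$. It is the example treated by the digit method in~\cite[Section~4.2]{RY15}. We find the relations~\eqref{step} for it by hand.

Reducing the equation modulo $2$ shows that $(1-x)f=1+2u$ for some $u\in\Z_2[[x]]$. Thus every $T_n$ is odd, and we may take $s=1$. Substituting into the equation gives $u+u^2\equiv x^2/(1-x)^2\pmod2$. Hence $u\equiv v(x^2)\pmod 2$, where $v=u+x/(1-x)$. For $d\in\{0,1\}$ we obtain
\[
	\Lambda_{2,d}(f)\equiv\Lambda_{2,d}\left((1+x)\,\frac{1+2v(x^2)}{1-x^2}\right)
	=\frac{1+2v}{1-x}=f+\frac{2x}{(1-x)^2}\pmod4 .
\]
So $g_{1,0}\equiv g_{1,1}\equiv\sum_n nx^n\pmod2$, and~\eqref{step} becomes
\[
	T_{2n}\equiv T_{2n+1}\equiv T_n+2n\pmod4 .
\]

\section{Partial diagonals}\label{partial section}

Let $B$ be a partition of $\{1,\dots,k\}$ into $l$ numbered blocks, and let $\gamma(i)$ be the number of the block containing $i$. For $f=\sum a_nx^n$, set
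\[
	\D_B(f)=\sum_{n_1,\dots,n_l\ge0}a_{n_{\gamma(1)},\dots,n_{\gamma(k)}}\,t_1^{n_1}\cdots t_l^{n_l}.
\]
The rational case of the following statement is~\cite[Theorem~5.1]{RY15}. For the algebraic case, see~\cite{DL}.

\begin{theorem}
If $f\in\Z_p[[x]]$ is algebraic, then the coefficients of $\D_B(f)$ modulo $p^\alpha$ form a $p$-automatic $l$-dimensional sequence. If $f=R/Q$ as in Theorem~\ref{kernel}, then $p^{\alpha(\alpha L+1)^k}$ states suffice.
\end{theorem}

\begin{proof}
The set $\ker_p(f)\bmod p^\alpha$ is finite by the proof of Theorem~\ref{algebraic}, and in the rational case Theorem~\ref{kernel} bounds its size. In the automaton for $f$ given by Lemma~\ref{Eilenberg}, keep only the transitions whose digit vectors are constant on each block of $B$.
\end{proof}

\end{document}
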